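\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{xnta}{Notation}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=17pt

\title[Fast decay of convolution powers]{Fast decay of convolution powers by a one-step induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendikov, Bobikau and Pittet proved that the return probabilities of symmetric random walks on a non-compact unimodular amenable group can beat any prescribed sub-exponential rate. We prove their theorem by an induction of a few lines on the number of steps, with no integral transform, asymptotic analysis or convex duality. We also give short proofs of their two theorems on the isospectral profile.
\end{abstract}

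\subjclass[2020]{60B15, 60G50, 43A05.}
\keywords{Random walk, unimodular group, convolution power, return probability, locally finite group, isospectral profile.}

\maketitle

\tableofcontents

\section{Introduction}

This note is about how fast the return probabilities of a symmetric random walk on a group can be made to decay. Our one tool is the fact that the convolution of two probability densities is bounded by the supremum of either factor.

\begin{xnta}
The group $G$ is locally compact and unimodular, with a fixed Haar measure $dy$ (the counting measure if $G$ is discrete).
\begin{itemize}
\item $|A|$ is the measure of $A$. The set $A$ is \emph{symmetric} if $A=A^{-1}$.
\item A \emph{probability density} is a Borel function $f\geq 0$ with integral~$1$. It is \emph{symmetric} if $f(x)=f(x^{-1})$ for all $x$. We write $\|f\|_\infty=\sup f$.
\item $u*f(x)=\int_G u(y)f(y^{-1}x)\,dy$, and $f^{*n}$ is the $n$-th convolution power of $f$.
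\end{itemize}
Statements in \cite{BBP} are numbered as in the arXiv version.
\end{xnta}

By Kesten's theorem \cite{Kes}, the return probabilities at even times of a symmetric random walk on a countable amenable group never decay exponentially. Bendikov, Bobikau and Pittet \cite[Theorem 2.4]{BBP} showed that nothing else limits the decay: \emph{given any sub-exponential rate, a non-compact unimodular amenable group has a symmetric random walk whose return probabilities decay faster.} Second countable abelian groups had been treated earlier by Bendikov and Bobikau \cite{BB}.

The walk in \cite{BBP} is driven by a convex combination $M$ of uniform densities on larger and larger sets. The use of such combinations goes back to Varopoulos \cite{Var} and Saloff-Coste \cite{Sal}; see also \cite{BSC}. The proof in \cite{BBP}, the simplest earlier one known to us, has three stages. First, after an idea of Saloff-Coste, $M^{*n}$ is expanded as an $n$-fold sum, the terms are grouped by their largest index, and a summation by parts bounds the result by a Laplace--Stieltjes integral. Second, the negative logarithm of this integral is shown to be asymptotic to a Legendre transform. Third, the Legendre transform is inverted by convex duality, and this determines the weights.

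In Theorem \ref{main} we show that \emph{all three stages can be replaced by a direct induction on $n$.} From the earlier work we keep the shape of $M$ and the elementary inequality \eqref{basic}. The new point is to attach one set to each time $n$, and to choose its size after the bound $b_n$ to be proved at that time has been fixed. We make the sets with index at least $n$ so large that a step drawn from one of them turns the bound $b_n$ into $b_n/2$. The other steps preserve the bound. So if those sets have total weight $\sigma_n$, the bound gains a factor $1-\sigma_n/2$ at time $n$, and $\sigma_n$ may tend to zero as slowly as we please.

The other two theorems of \cite{BBP} concern the isospectral profile of such walks on locally finite groups: \emph{the profile is bounded below by an explicit function $\mathcal T$, and is comparable to $\mathcal T$ if the weights do not decay too fast.} They are proved in Theorems \ref{lower} and \ref{upper}. No proof below relies on a result from the papers cited.

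\section{Fast decay on unimodular groups.}

If $u$ and $f$ are bounded probability densities, then
\begin{equation}\label{basic}
u*f\leq \min\{\|u\|_\infty,\|f\|_\infty\}.
\end{equation}
Indeed, $u*f(x)$ is the integral of the product of the functions $y\mapsto u(y)$ and $y\mapsto f(y^{-1}x)$. Each has integral $1$, the second by unimodularity.

Assume that $G$ is not compact. Then it contains compact sets of arbitrarily large measure: if $K$ is compact, $V$ is a fixed compact neighborhood of the identity and $x\notin KV^{-1}$, then $|K\cup xV|=|K|+|V|$. Taking inverses and finite unions, we obtain increasing sequences of symmetric compact sets whose measures grow as fast as we wish. If $G$ is $\sigma$-compact, we can also make these sets cover $G$.

\begin{pro}\label{induction}
Let $G$ be non-compact and unimodular, and let $1=\sigma_0\geq\sigma_1\geq\cdots$ be positive numbers tending to $0$. There is a symmetric probability density $M$ on $G$, strictly positive if $G$ is $\sigma$-compact, such that
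\[
\|M^{*n}\|_\infty\leq b_n:=\prod_{j=0}^{n-1}\Big(1-\frac{\sigma_j}{2}\Big)\leq e^{-n\sigma_n/2},\qquad n\geq 1.
\]
\end{pro}

\begin{proof}
Put $b_0=1$. Choose symmetric compact sets $G_0\subset G_1\subset\cdots$ with $|G_k|\geq 2/b_k$, covering $G$ if $G$ is $\sigma$-compact. Let
\[
u_k=\frac{\mathbf 1_{G_k}}{|G_k|},\qquad c_k=\sigma_k-\sigma_{k+1},\qquad M=\sum_{k\geq 0}c_ku_k .
\]
Since $c_k\geq 0$ and $\sum_{k\geq n}c_k=\sigma_n$, the function $M$ is a symmetric probability density, and it is strictly positive on every $G_n$.

We have $M\leq 1/2=b_1$. Suppose that $M^{*n}\leq b_n$. By \eqref{basic}, the function $u_k*M^{*n}$ is at most $b_n$ for every $k$, and at most $1/|G_k|\leq b_n/2$ for $k\geq n$. Therefore
\[
M^{*(n+1)}=\sum_{k\geq 0}c_k\,u_k*M^{*n}\leq(1-\sigma_n)\,b_n+\sigma_n\,\frac{b_n}{2}=b_{n+1}.
\]
This completes the induction. Finally, each of the $n$ factors of $b_n$ is at most $1-\sigma_n/2\leq e^{-\sigma_n/2}$.
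\end{proof}

\begin{thm}[{\cite[Theorem 2.4]{BBP}}]\label{main}
Suppose that $G$ is a non-compact unimodular locally compact group and that $\mathcal F:\mathbb R_+\to\mathbb R_+$ satisfies $\mathcal F(t)=o(t)$ at infinity. Then some symmetric probability density $M$ on $G$ satisfies
\[
\frac{-\log\|M^{*n}\|_\infty}{\mathcal F(n)}\longrightarrow\infty\qquad\text{as } n\to\infty .
\]
If $G$ is $\sigma$-compact, $M$ can be taken strictly positive.
\end{thm}

\begin{proof}
Apply Proposition \ref{induction} with $\sigma_0=1$ and
\[
\sigma_n=\min\Big\{1,\ \sup_{j\geq n}\sqrt{(1+\mathcal F(j))/j}\,\Big\},\qquad n\geq 1,
\]
where $j$ runs over the integers. This sequence is positive, non-increasing and tends to $0$. For large $n$ we have $\sigma_n<1$, hence $1+\mathcal F(n)\leq n\sigma_n^2$, and so
\[
\frac{-\log\|M^{*n}\|_\infty}{1+\mathcal F(n)}\geq\frac{n\sigma_n/2}{n\sigma_n^2}=\frac{1}{2\sigma_n}\longrightarrow\infty .\qedhere
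\]
\end{proof}

\begin{rem}
The statement in \cite{BBP} assumes that $G$ is amenable and that $\mathcal F$ is non-decreasing. Neither assumption is needed. It also asserts strict positivity without mentioning $\sigma$-compactness. That hypothesis is implicit there, because \emph{only $\sigma$-compact groups have strictly positive probability densities.} To see this, let $H$ be the subgroup generated by a compact neighborhood of the identity. It is open and $\sigma$-compact. A strictly positive probability density gives positive mass to each coset of $H$, so there are only countably many cosets. Thus Theorem \ref{main} gives the decay on every group considered in \cite[Theorem 2.4]{BBP}, and strict positivity whenever it is possible.
\end{rem}

\begin{exa}
Explicit rates need no further computation. If $\varepsilon_n>0$ decreases to $0$, Proposition \ref{induction} with $\sigma_n=\min\{1,2\varepsilon_n\}$ for $n\geq 1$ gives $\|M^{*n}\|_\infty\leq e^{-n\varepsilon_n}$ for all large $n$. For instance, let $\log_{(l)}$ be the $l$-th iterate of $t\mapsto\log(1+t)$, and let $\nu>0$. We obtain a density with
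\[
\|M^{*n}\|_\infty\leq\exp\Big(-\frac{n}{(\log_{(l)}n)^{1/\nu}}\Big)\qquad\text{for all large } n,
\]
as in the example that ends \cite[Section 2]{BBP}.
\end{exa}

\begin{rem}
Let $M=\sum_kc_ku_k$ be built from arbitrary weights $c_k\geq 0$ with sum $1$ and arbitrary increasing sets $G_k$ of finite positive measure. Consider the function
\begin{equation}\label{T}
\mathcal T(v)=1-\sum_{k\geq 0}c_k\min\Big\{1,\frac{v}{|G_k|}\Big\}
=\sum_{k:\,|G_k|>v}c_k\Big(1-\frac{v}{|G_k|}\Big),
\end{equation}
introduced in \cite[Section 6]{BBP} for locally finite groups. With $a_n=\|M^{*n}\|_\infty$, inequality \eqref{basic} gives
\[
a_{n+1}\leq\sum_{k\geq 0}c_k\min\{a_n,1/|G_k|\}=a_n\big(1-\mathcal T(1/a_n)\big).
\]
This is the general form of our induction step. It resembles the differential inequality that Nash's method extracts from a Faber--Krahn inequality \cite{Cou,Gri}, but it requires no $L^2$ theory.
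\end{rem}

\section{Bounds for the isospectral profile.}

Let $G$ be the union of a strictly increasing sequence of finite subgroups $G_0\subset G_1\subset\cdots$, and let $c_k>0$ have sum $1$. As before, put $u_k=\mathbf 1_{G_k}/|G_k|$ and $\sigma_n=\sum_{k\geq n}c_k$, and define $\mathcal T$ by \eqref{T}. We regard $\mu=\sum_kc_ku_k$ as a symmetric probability measure. For a finite non-empty set $U\subset G$ let
\[
\lambda_1(U)=\min\big\{1-(f*\mu,f):\ f:G\to\mathbb R,\ \operatorname{supp}f\subset U,\ \|f\|_2=1\big\}.
\]
The \emph{isospectral profile} is the function $\Lambda(v)=\inf_{|U|\leq v}\lambda_1(U)$, $v\geq 1$. Its lower bound is an instance of the classical Schur test.

\begin{thm}[{\cite[Theorem 6.2]{BBP}}]\label{lower}
Every finite non-empty $U\subset G$ satisfies $\lambda_1(U)\geq\mathcal T(|U|)$. Consequently $\Lambda(v)\geq\mathcal T(v)$ for all $v\geq 1$.
\end{thm}

\begin{proof}
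A set with $|U|$ elements has $u_k$-mass at most $\min\{1,|U|/|G_k|\}$, hence $\mu$-mass at most $1-\mathcal T(|U|)$. Let $f$ be supported in $U$, with $\|f\|_2=1$. Using $2f(x)f(y)\leq f(x)^2+f(y)^2$ and the symmetry of $\mu$, we get
\begin{align*}
(f*\mu,f)&=\sum_{x,y\in U}f(x)f(y)\,\mu(x^{-1}y)\\
&\leq\sum_{x\in U}f(x)^2\,\mu(x^{-1}U)\leq 1-\mathcal T(|U|).
\end{align*}
This proves the first assertion. The second follows because $\mathcal T$ is non-increasing.
\end{proof}

For the upper bound we use the subgroups as test sets, as in \cite{BBP}. The auxiliary F{\o}lner function of that paper is not needed.

\begin{thm}[{\cite[Theorem 6.8]{BBP}}]\label{upper}
Suppose that Condition \textup{(A)} of \cite{BBP} holds, that is, for some $\lambda>0$ we have $\sigma_k\leq(1+\lambda)\sigma_{k+1}$ for all $k\geq 0$. Then
\[
\mathcal T(v)\leq\Lambda(v)\leq 2(1+\lambda)\,\mathcal T(v),\qquad v\geq 1 .
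\]
\end{thm}

\begin{proof}
The left inequality is Theorem \ref{lower}. Let $k$ be the least index with $|G_k|>v$. Put $H=G_{k-1}$ if $k\geq 1$, and let $H$ be the trivial subgroup if $k=0$. Then $|H|\leq v$, and the test function $|H|^{-1/2}\mathbf 1_H$ gives
\[
\Lambda(v)\leq 1-\mu(H)\leq\sigma_k\leq(1+\lambda)\sigma_{k+1}.
\]
For $i>k$, Lagrange's theorem gives $|G_i|\geq 2|G_k|>2v$. Hence $\mathcal T(v)\geq\sigma_{k+1}/2$ by \eqref{T}, and the right inequality follows.
\end{proof}

\end{document}
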